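# A short proof that Gaussian matrix sensing behaves like matrix denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agterberg and Vidal proved that, in Gaussian matrix sensing, the factored least-squares estimator behaves like hard thresholding of a noisy copy of the signal, and the nuclear-norm estimator behaves like soft thresholding. We prove their theorem with one deterministic inequality and one explicit Gaussian coupling. The same argument covers both estimators. It also needs only $n\gtrsim dr$ measurements instead of $n\gtrsim dr^2$, and gives smaller error terms.

## 1. Introduction

### Setting

Let $\mathbb S$ be the space of real symmetric $d\times d$ matrices with the Frobenius inner product. We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector. "Lipschitz" refers to the Frobenius norm. A *GOE matrix* is a standard Gaussian vector of $\mathbb S$: its diagonal entries have variance $1$ and its off-diagonal entries have variance $1/2$.

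Let $M\succeq0$ have rank $r\ge1$. We observe
$$y=\mathcal XM+w,\qquad (\mathcal XA)_i=\langle X_i,A\rangle/\sqrt n,$$
where $X_1,\dots,X_n$ are independent GOE matrices and $w\sim\mathcal N(0,\sigma^2I_n)$ is independent of them. Put
$$F(Z)=\tfrac12\|y-\mathcal XZ\|^2+\lambda\operatorname{tr}Z .$$

The convex estimator $Z^{(\lambda)}$ minimizes $F$ over $Z\succeq0$, where the trace equals the nuclear norm. The factored estimator $U^{(\lambda)}$ minimizes $F(UU^\top)$ over $U\in\mathbb R^{d\times r}$.

For a GOE matrix $H$, let $Z_{\rm HT}$ be the best rank-$r$ approximation of $M+\sigma H$. Let $Z_{\rm ST}$ be the result of soft thresholding the singular values of $M+\sigma H$ at level $\lambda$.

### The known result

**Theorem A** (Agterberg and Vidal [AV, Theorem 1]). *Let $\gamma=n/(dr)$. Assume that*

- *$C_1\sigma\sqrt{dr}<\lambda_r(M)<C_2\sigma\sqrt{dr}$, $\|M\|\le\kappa\lambda_r(M)$, and $\sigma$ is bounded below;*
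- *$n\ge C_3dr^2$;*
- *$C_4\sigma\sqrt d\le\lambda\le C_5\sigma\sqrt d$.*

*Then for large $n$, every $1$-Lipschitz $\phi$, and every $\varepsilon>Ce^{-cdr}$, each of the inequalities*
$$\Big|\phi\Big(\tfrac{U^{(0)}U^{(0)\top}}{\sqrt{dr}}\Big)-\mathbb E\phi\Big(\tfrac{Z_{\rm HT}}{\sqrt{dr}}\Big)\Big|\le\varepsilon+C\sigma\sqrt{\frac r\gamma},\qquad
\Big|\phi\Big(\tfrac{Z^{(\lambda)}}{\sqrt{dr}}\Big)-\mathbb E\phi\Big(\tfrac{Z_{\rm ST}}{\sqrt{dr}}\Big)\Big|\le\varepsilon+C\sigma\frac{\sqrt r}\gamma$$
*fails with probability*
$$O\big(e^{-cd}+e^{-cdr}+e^{-cn}+\varepsilon^{-2}e^{-cdr\varepsilon^4}+e^{-(dr)^2\varepsilon^4/n}\big).$$
*The same holds with $U^{(\lambda)}U^{(\lambda)\top}$ in place of $Z^{(\lambda)}$.*

Here $C_1,C_3,C_4$ are sufficiently large constants; for example, the proof of [AV, Lemma 2] uses $\lambda/2>8\sigma\sqrt d$. The constants in the conclusion may depend on the problem parameters $C_i,\kappa,\sigma$.

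The proof in [AV] is the only one we know of. It uses six auxiliary theorems and twenty-four lemmas. Its ingredients include a matrix version of the convex Gaussian min-max theorem, a system of fixed-point equations, Hessian estimates for an auxiliary nonconvex problem, two debiased estimators, and geodesic convexity.

Sharper deterministic results are known under the restricted isometry property. McRae [Mc] bounds the rank of the convex solution, and McRae and Zhang [MZ] give sharp error bounds for second-order critical points. Those results do not describe the distribution of the estimators.

### What we prove

We treat two cases together.

- **(H)** $\lambda=0$ and $\lambda_r(M)\ge6\sigma\sqrt d$. Here $T$ denotes best rank-$r$ approximation.
- **(S)** $4\sigma\sqrt d\le\lambda\le K\sigma\sqrt d$. Here $T$ denotes singular value soft thresholding at level $\lambda$.

Call $Z$ *$k$-critical* if $Z=UU^\top$ for some $U\in\mathbb R^{d\times k}$ at which $U\mapsto F(UU^\top)$ has zero gradient and positive semidefinite Hessian. Every local minimum qualifies.

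An *estimator* is any $r$-critical matrix. In case (S), any minimizer of $F$ over $Z\succeq0$ is also an estimator.

**Theorem 1.** *Assume (H) or (S). There are constants $C,c>0$, absolute in case (H) and depending only on $K$ in case (S), such that the following holds for $n\ge Cdr$.*

*From $(\mathcal X,w)$ and one extra independent Gaussian variable, one can construct a GOE matrix $G$ with this property. For every $0<s\le\sqrt d$ and every $1$-Lipschitz $\phi$, with probability at least $1-Ce^{-cs^2}$, all estimators $Z$ satisfy*
$$\|Z-T(M+\sigma G)\|_F\le C\sigma\sqrt{dr}\,\Big(\frac{dr}n+\frac s{\sqrt n}\Big),\tag{1}$$
$$\big|\phi(Z)-\mathbb E\phi(T(M+\sigma G))\big|\le C\sigma\Big(s+\frac{(dr)^{3/2}}n\Big).\tag{2}$$

**Theorem 1 implies Theorem A.** The hypotheses of Theorem A give $n\ge Cdr$. They give (H) for $U^{(0)}$, and (S) with $K=C_5$ for $Z^{(\lambda)}$ and $U^{(\lambda)}$.

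Apply (2) to the $1$-Lipschitz function $A\mapsto\sqrt{dr}\,\phi(A/\sqrt{dr})$, with $s=\min\{\sqrt d,\ \varepsilon\sqrt{dr}/(C\sigma)\}$. After adjusting $c$, we get for every $\varepsilon>0$
$$\mathbb P\Big\{\Big|\phi\Big(\tfrac Z{\sqrt{dr}}\Big)-\mathbb E\phi\Big(\tfrac{T(M+\sigma G)}{\sqrt{dr}}\Big)\Big|>\varepsilon+\frac{C\sigma}\gamma\Big\}\le Ce^{-cd}+Ce^{-cdr\varepsilon^2/\sigma^2}.\tag{3}$$
The term $1/\gamma$ is at most both $\sqrt{r/\gamma}$ and $\sqrt r/\gamma$. Put $c'=c/\sigma^2$. The last exponential in (3) is at most $\varepsilon^{-2}e^{-c'dr\varepsilon^4}$ if $\varepsilon\le1$, and at most $e^{-c'dr}$ if $\varepsilon>1$. This is Theorem A. ∎

The main contribution is the short proof. The coupling (1) and the following improvements come with it.

| | Theorem A | Theorem 1 |
|---|---|---|
| Measurements | $n\gtrsim dr^2$ | $n\gtrsim dr$ |
| Signal | all $r$ nonzero eigenvalues $\asymp\sigma\sqrt{dr}$ | $\lambda_r(M)\ge6\sigma\sqrt d$ in (H); no condition in (S) |
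| Additive error, hard case | $\sigma\sqrt{r/\gamma}$ | $\sigma/\gamma$ |
| Additive error, soft case | $\sigma\sqrt r/\gamma$ | $\sigma/\gamma$ |
| Scale of $\varepsilon$ when $\sigma=1$ | at least $(\gamma/(dr))^{1/4}$ | $(dr)^{-1/2}$ |

The last row is the parametric rate anticipated in the discussion of [AV, Theorem 1].

### Method and credit

Section 3 defines an explicit affine map $N$. It shows that if $G$ nearly solves $G=N(T(M+G))$, then every estimator is close to $T(M+G)$. Section 4 writes down a near-solution $G$ that is exactly GOE.

Several ideas come from earlier work.

- Ha, Liu and Barber [HLB] observed that second-order critical points are fixed points of projected gradient descent. This is the idea behind (8).
- Lemma 4 is a variant of McRae's rank bound [Mc].
- Javanmard and Montanari [JM] and Bellec and Kuchibhotla [BK] compare convex estimators with denoisers to first order. Theorem A needs one more order; see Remark 1.
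- We obtain that order from one step of the Gaussian conditioning used for approximate message passing [Bo, BM]. See [Re] for a general coupling formulation.

We use none of these results as a black box. The outside inputs are the standard facts in the next section.

## 2. Notation and standard facts

Dividing $M,y,\lambda$ by $\sigma$ and replacing $\phi$ by $\phi(\sigma\,\cdot)/\sigma$, we may assume $\sigma=1$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending at most on $K$.

Let $\mathcal C_k=\{Z\succeq0:\operatorname{rank}Z\le k\}$. For $Z\in\mathcal C_k$, let $\lambda_k(Z)$ be its $k$-th largest eigenvalue, taken to be $0$ if $\operatorname{rank}Z<k$. We use the restricted norm
$$\|E\|_R=\sup\{\langle E,A\rangle:\ A\in\mathbb S,\ \operatorname{rank}A\le3r,\ \|A\|_F\le1\}.$$
It satisfies $\|E\|_R\le\min\{\|E\|_F,\ \sqrt{3r}\,\|E\|\}$.

**(F1) Eckart–Young.** A nearest point of $\mathcal C_k$ to $Y\in\mathbb S$ is obtained by keeping the positive parts of the $k$ largest eigenvalues of $Y$ and setting the others to zero.

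**(F2) Gaussian concentration.** An $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\mathbb P(|f-\mathbb Ef|>s)\le2e^{-s^2/(2L^2)}$.

**(F3) Norm of a GOE matrix.** We have $\mathbb E\lambda_{\max}(G)\le\sqrt{2d}$ [DS]. Hence $\mathbb P(\|G\|>2\sqrt d)\le4e^{-d/6}$, by (F2) and symmetry.

**(F4) Restricted isometry** [CP]. Let $D=\mathrm{Id}-\mathcal X^*\mathcal X$ and $\delta=C_0\sqrt{dr/n}$, where $C_0$ is a large absolute constant. If $\delta\le1$, then with probability at least $1-2e^{-dr}$,
$$\|DA\|_R\le\delta\|A\|_F\qquad\text{for all }A\in\mathbb S\text{ of rank at most }3r.\tag{4}$$
In particular, $\big|\|\mathcal XA\|^2-\|A\|_F^2\big|\le\delta\|A\|_F^2$ for these $A$.

We recall the usual proof of (F4), to confirm the dependence on $n$. The $d\times d$ matrices of rank at most $3r$ and unit Frobenius norm have a $\frac18$-net of size at most $72^{3r(2d+1)}$ [CP, Lemma 3.1]. Let $q(A,B)=\langle\mathcal XA,\mathcal XB\rangle-\mathbb E\langle\mathcal XA,\mathcal XB\rangle$. Bernstein's inequality gives $\mathbb P(|q(A,B)|>\delta/2)\le2e^{-cn\delta^2}$ for each pair in the net, and we take a union bound. Each approximation error is a sum of two matrices of rank at most $3r$ and norm at most $\frac18$. So $\sup|q|\le\delta/2+\frac12\sup|q|$, which gives (4).

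Since $n\ge Cdr$, we may assume that $\delta\le\frac1{12}$ and that $\delta$ is below any fixed constant depending on $K$.

## 3. The deterministic inequality

Everything in this section rests on the following form of (F1).

**Lemma 2.** *Let $Z\in\mathcal C_k$, $S\in\mathbb S$ and $\theta>0$ satisfy $SZ=0$ and $S\succeq-\theta\lambda_k(Z)I$. Then*
$$\langle S,Z-Z'\rangle\le\tfrac\theta2\|Z-Z'\|_F^2\qquad\text{for all }Z'\in\mathcal C_k.$$

*Proof.* The matrix $Y=Z-S/\theta$ agrees with $Z$ on the range of $Z$. Its eigenvalues on $\ker Z$ are at most $\lambda_k(Z)$. By (F1), $Z$ is a nearest point of $\mathcal C_k$ to $Y$. Now expand $\|Y-Z\|_F^2\le\|Y-Z'\|_F^2$. ∎

From now on, $k=r$ in case (H) and $k\in\{r,2r\}$ in case (S).

### The denoiser

For $G\in\mathbb S$ with $\|G\|\le2\sqrt d$, put
$$\eta(G)=T(M+G),\qquad S_G=\eta(G)-M-G+\lambda I.$$
By Weyl's inequality, all eigenvalues of $M+G$ are at least $-2\sqrt d$, and all but the top $r$ are at most $2\sqrt d$.

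- In case (H), the top $r$ eigenvalues are at least $4\sqrt d$, so $T$ keeps exactly these. Hence $\|S_G\|\le2\sqrt d\le\frac12\lambda_r(\eta(G))$.
- In case (S), $\eta(G)$ and $S_G$ are the positive and negative parts of $M+G-\lambda I$. Hence $S_G\succeq0$.

In both cases $\eta(G)\in\mathcal C_r$ and $S_G\,\eta(G)=0$. Lemma 2 with $\theta=\frac12$ gives
$$\langle S_G,\eta(G)-Z'\rangle\le\tfrac14\|\eta(G)-Z'\|_F^2\qquad(Z'\in\mathcal C_k).\tag{5}$$
Take $Z'=\eta(G')$ and add the same inequality with $G$ and $G'$ exchanged. The result is $\frac12\|\eta(G)-\eta(G')\|_F^2\le\langle G-G',\eta(G)-\eta(G')\rangle$. Since also $\|\eta(0)-M\|_F\le\lambda\sqrt r$, we obtain
$$\|\eta(G)-\eta(G')\|_F\le2\|G-G'\|_R,\qquad\|\eta(G)-M\|_F\lesssim\sqrt{dr}.\tag{6}$$

### The estimators

Define the *effective noise* at $Z$ by
$$N(Z)=\mathcal X^*w+D(Z-M).$$
Then
$$\nabla F(Z)=Z-M-N(Z)+\lambda I.\tag{7}$$
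This has the same form as $S_G$, with $N(Z)$ in place of $G$.

**Proposition 3.** *Assume (4). If $Z$ is $k$-critical and $\|G\|\le2\sqrt d$, then*
$$\|Z-\eta(G)\|_F\le8\,\|N(\eta(G))-G\|_R.$$

*Proof.* Write $Z=UU^\top$ and $S=\nabla F(Z)$. Expanding $F((U+tV)(U+tV)^\top)$ to second order in $t$ shows that
$$SU=0,\qquad\langle S,VV^\top\rangle+\tfrac12\|\mathcal X(UV^\top+VU^\top)\|^2\ge0\quad\text{for all }V.$$
Choose a unit vector $u\in\mathbb R^k$ with $\|Uu\|^2=\lambda_k(Z)$. For a unit vector $v\in\ker Z$, take $V=vu^\top$. Since $v\perp Uu$, the matrix $UV^\top+VU^\top$ has rank at most $2$ and squared Frobenius norm $2\lambda_k(Z)$. By (4), $v^\top Sv\ge-(1+\delta)\lambda_k(Z)$. Thus
$$SZ=0,\qquad S\succeq-(1+\delta)\lambda_k(Z)I.\tag{8}$$

Put $\Delta=Z-\eta(G)$ and $E=N(\eta(G))-G$. By (7), $S-S_G=\Delta-D\Delta-E$. Since $\operatorname{rank}\Delta\le3r$,
$$(1-\delta)\|\Delta\|_F^2-\|E\|_R\|\Delta\|_F\ \le\ \langle S-S_G,\Delta\rangle\ \le\ \Big(\frac{1+\delta}2+\frac14\Big)\|\Delta\|_F^2.$$
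The left inequality uses (4). The right one is the sum of (5) and Lemma 2 applied to (8). Hence $(\frac14-\frac{3\delta}2)\|\Delta\|_F\le\|E\|_R$, and $\delta\le\frac1{12}$ finishes the proof. ∎

The next lemma shows that Proposition 3 also covers the convex estimator.

**Lemma 4.** *In case (S), assume (4) and $\|\mathcal X^*w\|\le3\sqrt d$. Then $F$ has a unique minimizer over the positive semidefinite cone, and it is $2r$-critical.*

*Proof.* Since $\lambda>0$, the function $F(UU^\top)$ has a minimizer $U\in\mathbb R^{d\times2r}$. Put $Z=UU^\top$ and $S=\nabla F(Z)$. Proposition 3 with $G=0$, together with (4) and (6), gives $\|Z-M\|_F\lesssim\sqrt{dr}$.

We claim that $\dim\ker S<2r$. Otherwise $\ker S\cap\ker M$ contains an $r$-dimensional subspace. Let $P$ be the orthogonal projection onto it. By (7) and (4),
$$0=\langle S,P\rangle\ge\lambda r-r\|\mathcal X^*w\|-\delta\|Z-M\|_F\sqrt r\ge r\sqrt d\,(1-C\delta)>0,$$
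a contradiction.

Since $SZ=0$, the claim gives $\operatorname{rank}Z<2r$. So $\lambda_{2r}(Z)=0$, and $S\succeq0$ by (8). For every $Z'\succeq0$,
$$F(Z')-F(Z)=\langle S,Z'\rangle+\tfrac12\|\mathcal X(Z'-Z)\|^2,$$
and both terms are nonnegative. Hence $Z$ is a minimizer.

If $Z'$ is also a minimizer, both terms vanish. The first forces $SZ'=0$, so $Z'-Z$ has range in $\ker S$ and rank less than $2r$. The second and (4) then force $Z'=Z$. ∎

## 4. The coupling: proof of Theorem 1

Extend $\eta$ to all of $\mathbb S$ by first projecting, in Frobenius norm, onto the convex set $\{\|G\|\le2\sqrt d\}$. By (6), the extension is $2$-Lipschitz and satisfies $\|\eta(G)-M\|_F\lesssim\sqrt{dr}$ everywhere.

We may assume $s\ge1$, since otherwise the probability bound is vacuous for large $C$.

### Step 1. Put all the noise in the first measurement

Choose an orthogonal matrix $O$, depending only on $w$, with $Ow=\|w\|e_1$. Replacing $(\mathcal X,y,w)$ by $(O\mathcal X,Oy,Ow)$ does not change $F$. Conditionally on $w$, the new measurement matrices are still independent GOE matrices. So we may assume
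$$\mathcal X^*w=\frac{\|w\|}{\sqrt n}H,\qquad\text{where }H=X_1.$$

### Step 2. Compute the effective noise at $\eta(H)$

Write $B=\eta(H)-M=b\,\Theta$, where $b=\|B\|_F$ and $\|\Theta\|_F=1$. If $b=0$, use any fixed unit matrix $\Theta\in\mathbb S$. These quantities depend only on $X_1$.

Let $\xi\sim\mathcal N(0,1)$ be independent of everything else, and define
$$g_i=\langle X_i,\Theta\rangle\quad(2\le i\le n),\qquad H'=\xi\Theta+\frac1{\|g\|}\sum_{i\ge2}g_i\,(X_i-g_i\Theta).$$
Given $H$, the vector $g$ is standard Gaussian in $\mathbb R^{n-1}$. The matrices $X_i-g_i\Theta$ are then independent standard Gaussian vectors of $\Theta^\perp$, independent of $g$. So, given $(H,g)$, the matrix $H'$ is standard Gaussian in $\mathbb S$. In particular, $H'$ is a GOE matrix independent of $H$.

By the definition of $H'$,
$$\sum_{i\ge2}\langle X_i,B\rangle X_i=b\|g\|H'+(\|g\|^2-\xi\|g\|)B.$$
Substituting this into $N(\eta(H))=\mathcal X^*w+B-\frac1n\sum_{i\ge1}\langle X_i,B\rangle X_i$ gives the exact identity
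$$N(\eta(H))=\Big(\frac{\|w\|}{\sqrt n}-\frac{\langle H,B\rangle}n\Big)H-\frac{b\|g\|}nH'+\Big(1-\frac{\|g\|^2-\xi\|g\|}n\Big)B.\tag{9}$$

Let $\beta=\mathbb Eb/\sqrt n$. This number is deterministic, and $\beta\lesssim\delta$, so $\beta\le1$. Define
$$G=\sqrt{1-\beta^2}\,H-\beta H'.$$
Then $G$ is exactly a GOE matrix.

### Step 3. Compare coefficients

Recall that $s\le\sqrt d$. By (F2)–(F4), with probability at least $1-Ce^{-cs^2}$, inequality (4) holds and
$$\|H\|,\ \|H'\|,\ \|G\|\le2\sqrt d,\qquad\big|\|w\|-\sqrt n\big|,\ \big|\|g\|-\sqrt n\big|,\ |b-\mathbb Eb|,\ |\xi|\le s.$$
Here we used that $b$ is a $2$-Lipschitz function of $H$, and that $\mathbb E\|w\|$ and $\mathbb E\|g\|$ are $\sqrt n+O(1)$.

Work on this event. Since $s\le\sqrt d\le\sqrt n/2$, we have $\|\mathcal X^*w\|\le3\sqrt d$. By Lemma 4, every estimator is $k$-critical for an admissible $k$.

The quantities $\|H\|_R$, $\|H'\|_R$ and $b\ge\|B\|_R$ are all $\lesssim\sqrt{dr}$. Also $|\langle H,B\rangle|\le b\|H\|_R\lesssim dr$, because $\operatorname{rank}B\le2r$. The three coefficients in (9) therefore satisfy
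$$\Big|\frac{\|w\|}{\sqrt n}-\frac{\langle H,B\rangle}n-\sqrt{1-\beta^2}\Big|\le\frac s{\sqrt n}+\frac{|\langle H,B\rangle|}n+\beta^2\lesssim\frac s{\sqrt n}+\delta^2,$$
$$\Big|\frac{b\|g\|}n-\beta\Big|\le\frac{bs}n+\frac s{\sqrt n}\lesssim\frac s{\sqrt n},\qquad\qquad\Big|1-\frac{\|g\|^2-\xi\|g\|}n\Big|\lesssim\frac s{\sqrt n}.$$
Hence
$$\|N(\eta(H))-G\|_R\lesssim\sqrt{dr}\,\big(\delta^2+s/\sqrt n\big).$$

Next, $\|G-H\|_R\lesssim\beta\sqrt{dr}\lesssim\delta\sqrt{dr}$. So (4) and (6) give
$$\|N(\eta(G))-N(\eta(H))\|_R=\|D(\eta(G)-\eta(H))\|_R\le2\delta\|G-H\|_R\lesssim\delta^2\sqrt{dr}.$$

Add the last two bounds and apply Proposition 3. Since $\delta^2=C_0^2\,dr/n$, and $\eta(G)=T(M+G)$ on our event, this proves (1).

### Step 4. Pass to Lipschitz functions

The function $\phi\circ\eta$ is $2$-Lipschitz. By (F2), with probability at least $1-2e^{-s^2/8}$,
$$|\phi(\eta(G))-\mathbb E\phi(\eta(G))|\le s.$$

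It remains to replace $\eta(G)$ by $T(M+G)$ inside the expectation. For every $G\in\mathbb S$,
$$\|T(M+G)-M\|_F\le2\|G\|_F+\lambda\sqrt r.$$
In case (H), this holds because $T(M+G)$ is at least as close to $M+G$ as $M$ is. In case (S), it holds because $T$ is a proximal map, hence $1$-Lipschitz, and $\|T(M)-M\|_F\le\lambda\sqrt r$.

The matrices $\eta(G)$ and $T(M+G)$ differ only when $\|G\|>2\sqrt d$. Since $\mathbb E\|G\|_F^2\le d^2$ and $r\le d$, Cauchy–Schwarz and (F3) give
$$\mathbb E\|\eta(G)-T(M+G)\|_F\lesssim d\,e^{-d/12}\lesssim1\le s.$$
Combining these bounds with (1) and $\sqrt{dr/n}\le1$ proves (2). ∎

## 5. Remarks

**Remark 1 (why Step 2 is needed).** Applying Proposition 3 directly with $G=H$ gives (3) with $\sigma/\sqrt\gamma$ in place of $\sigma/\gamma$. That already implies the first inequality of Theorem A. It does not give the term $\sigma\sqrt r/\gamma$ in the second. Rotating $H$ slightly towards $-H'$ absorbs the leading error without changing the law of the noise.

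**Remark 2 (the constant $C_4$).** In case (S), the thresholds $2\sqrt d<3\sqrt d<4\sqrt d$ for $\|G\|$, $\|\mathcal X^*w\|$ and $\lambda$ were chosen for convenience. Any three fixed increasing multiples of $\sqrt d$ above $\sqrt{2d}$ work, with different constants $C,c$. So the proof covers every $C_4>\sqrt2$.

The statement fails when $\lambda=a\sigma\sqrt d$ with $a<\sqrt2$. To see this, fix $r$ and let $\phi$ be the distance to the positive semidefinite cone. Then $\phi$ vanishes at every estimator. By the semicircle law and interlacing, however, $\mathbb E\phi(Z_{\rm ST}/\sqrt{dr})$ is of order $\sigma\sqrt{d/r}$.

**Remark 3 (scope).** On the way to Theorem A, [AV, Theorem 4] describes the convex estimator through exact fixed-point parameters. Our proof bypasses that intermediate result and does not reprove it.
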